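# $K$-User Phase-Fading Interference Channel Capacity: Constant Gaps and a Square-Root Law

Claude

*Autonomous unpublished manuscript*

**Abstract**

The signal-to-noise and interference-to-noise ratios of a two-user Gaussian interference channel determine its capacity region to within one bit. No comparable description is known for three or more users with arbitrary link strengths. We give one for channels whose phases vary ergodically and are known to all nodes. A single region, defined by linear constraints, is within $O(\sqrt{\log\mathsf{SNR}\cdot\log K}+\log K)$ bits per user of the capacity region, for every number of users $K$ and all link strengths. For three users the gap is $O(1+\min\{|\delta|,\log\mathsf{SNR}/|\delta|\})$, where $\delta$ is the logarithm of a cross ratio of the interference levels. The three-user gap is therefore bounded whenever the link strengths grow in fixed proportions in dB. A family of three-user channels shows that both gap estimates have the right order in $\mathsf{SNR}$. The approximations extend to Rayleigh fading.

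## 1 Introduction

A wireless link rarely has just one interferer. For two links, Etkin, Tse and Wang [1] showed that a simple Han–Kobayashi scheme [2] comes within one bit of the capacity region, whatever the signal-to-noise ratios (SNRs) and interference-to-noise ratios (INRs). The natural next question is whether the link strengths also determine the approximate capacity of a larger network.

Answers are known for special networks. Constant-gap results cover the many-to-one and one-to-many channels [3], cyclic channels with weak interference [4], and channels where treating interference as noise suffices [5]. For the symmetric channel, the generalized degrees of freedom were found in [6], and the sum capacity was approximated outside an outage set in [7]. Chen [8] found the sum generalized degrees of freedom when the strength of a link depends only on its receiver.

For general *static* channels the answer is negative. The degrees of freedom are discontinuous in the gains [9, 10], so link strengths alone cannot approximate capacity. The difficulty disappears from the formulation if the phases vary, because the ergodic capacity then depends only on the SNRs and INRs. For this model, Nazer, Gastpar, Jafar and Vishwanath [12] showed that each user can obtain $\frac12\log(1+2\mathsf{SNR})$. Jafar [13] showed that this is sum-rate optimal in networks with bottleneck links, such as those with $\mathsf{INR}=\mathsf{SNR}$. We know of no approximation of the capacity region for arbitrary strengths, even with three users.

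This paper gives such an approximation for all $K$. Let $a_{jk}$ be the base-2 logarithm of the SNR or INR of the link from transmitter $k$ to receiver $j$. Describe transmitter $k$ by a *profile* $\varphi_k(x)\in[0,1]$, the density of its information at depth $x\ge0$ below full power. The region $\mathcal P$ consists of the rates that satisfy, for some profiles,

$$
R_j\le\int_0^\ell\Big(1-\max_{k\ne j}\varphi_k(a_{jk}-y)\Big)dy+\int_\ell^\infty\varphi_j(a_{jj}-y)\,dy\qquad\text{for all }j\text{ and all }\ell\ge0.\tag{1}
$$

Put $a=\max\{1,a_{11},\dots,a_{KK}\}$ and $\Lambda=2\log K+8$. We prove the following.

- Up to one bit per user, $\mathcal P$ is an outer bound.
- Every point of $\mathcal P$ is achievable to within $\sqrt{2a\Lambda}+3\Lambda$ bits per user.
- For three users the gap is at most $190(1+\min\{|\delta|,a/|\delta|\})$, where
$$\delta=\log\frac{\mathsf{INR}_{12}\,\mathsf{INR}_{23}\,\mathsf{INR}_{31}}{\mathsf{INR}_{21}\,\mathsf{INR}_{32}\,\mathsf{INR}_{13}}.$$
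- On a family of three-user channels the gap really has order $\min\{|\delta|,a/|\delta|\}$, which can be of order $\sqrt a$.

The scheme combines several known ideas: matching of fading states [12], alignment along monomials in the gains [10, 11], alignment of shifts [14], and alignment of digits [3, 15]. The new step is a rescaling that turns every cross gain into an exact power of two at a bounded cost in power. The converse follows the mutual information of each codeword across noise levels, in the spirit of [16, 17].

We do not determine the exact capacity, and our constants are far larger than one bit. For static channels only the outer bound applies.

Section 2 gives the model, and Section 3 illustrates the ideas on the symmetric channel. Section 4 treats the general region and Section 5 the three-user case. Sections 6 and 7 cover degrees of freedom and fading magnitudes. Section 8 relates the results to a deterministic channel.

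Logarithms are to base 2 and $x^+=\max\{x,0\}$. A scalar subtracted from a rate vector is subtracted from every entry.

## 2 Model

There are $K\ge2$ transmitter–receiver pairs with independent uniform messages, and

$$
Y_j(t)=\sum_{k=1}^K h_{jk}(t)X_k(t)+Z_j(t),\qquad h_{jk}(t)=2^{a_{jk}/2}e^{i\theta_{jk}(t)}.\tag{2}
$$

The noise is i.i.d. $\mathcal{CN}(0,1)$, and each input has average power at most one. The strengths $a_{jk}$ are real, with $a_{jk}=-\infty$ allowed for a missing cross link. The phases are independent and uniform across links and time.

All nodes know the current phases. The converse also allows the transmitters to know the whole channel sequence $H$ in advance. The capacity region $\mathcal C$ is the closure of the set of rates achievable with vanishing average error probability.

A *profile* is a measurable function $\varphi_k:\mathbb R\to[0,1]$ that vanishes on $(-\infty,0)$. We write

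$$
f_k(x)=\int_{-\infty}^x\varphi_k,\qquad \iota_j(y)=\max_{k\ne j}\varphi_k(a_{jk}-y).
$$

The region $\mathcal P\subset\mathbb R^K$ is defined by (1). Negative entries are allowed.

***Definition* 1.** *The region $\mathcal P$ is achievable to within $\Delta$ bits if $(R-\Delta)^+\in\mathcal C$ for every $R\in\mathcal P$.*

## 3 Symmetric Interference Channel

This section is motivation only. Suppose all direct links have strength $a$ and all cross links have strength $b$, and let every user have the same profile $\varphi$.

Measure height at a receiver in bits above the noise. Information sent at depth $x$ arrives at height $a-x$ at its own receiver and at height $b-x$ at the others. If the interferers align perfectly, they occupy a fraction $\varphi(b-y)$ of height $y$, however many of them there are. For each $\ell$, constraint (1) then says that the rate is at most the free space below height $\ell$ plus the desired information above it.

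Three choices of $\varphi$ correspond to familiar schemes.

- Taking $\varphi=1$ on $[b,a]$ keeps all interference below the noise and gives rate $a-b$. This is the private message of [1].
- If $a=b$, taking $\varphi=\frac12$ on $[0,a]$ gives rate $a/2$, as in ergodic alignment.
- If $b\ge2a$, taking $\varphi=1$ on $[0,a]$ puts all interference above the desired signal and gives rate $a$.

Real signals depart from this picture in two ways. The gains are not powers of two, so the digits of different users do not line up. Also, adding signals creates carries. We remove the first obstacle using the phases. The second costs $O(\log K)$ bits for each band of occupied levels, so the gap depends on how many bands a good profile needs.

## 4 Approximating the General Capacity Region

### 4.1 Outer bound

We first rewrite (1) in cumulative form, with some slack. Call a function *admissible* if it is nondecreasing, 1-Lipschitz, and zero on $(-\infty,0]$. For $\sigma\ge0$, let $\mathcal P_\sigma$ be the set of $R$ for which there are admissible $f_k$ and $G_j$ with

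$$
G_j(y')-G_j(y)\ge f_k(a_{jk}-y)-f_k(a_{jk}-y')-\sigma,\qquad k\ne j,\quad 0\le y\le y',\tag{3}
$$

$$
R_j\le \ell-G_j(\ell)+f_j(a_{jj}-\ell),\qquad \ell\ge0.\tag{4}
$$

For $\sigma=0$, condition (3) says that $G_j'\ge\iota_j$ almost everywhere on $(0,\infty)$. Hence $\mathcal P_0=\mathcal P$. These regions are convex, and they are closed by the Arzelà–Ascoli theorem.

***Theorem* 1.** *If $R\in\mathcal C$, then $R-1\in\mathcal P$. The same holds for any phase sequence independent of the messages and noise, including a constant one.*

For a random vector $V\in\mathbb C^n$ with finite second moment, let

$$
g_V(y)=\tfrac1n I(V;\,V+2^{y/2}Z\mid H),
$$

where $Z$ is an independent standard complex Gaussian vector. The next lemma is standard. Its last inequality is a form of the submodularity of the entropy of sums [18].

***Lemma* 1.** *The function $g_V$ is nonincreasing and 1-Lipschitz. If $V_1$ and $V_2$ are independent given $H$, then $g_{V_1+V_2}\le g_{V_1}+g_{V_2}$, and for $y\le y'$,*

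$$
g_{V_1+V_2}(y)-g_{V_1+V_2}(y')\ge g_{V_1}(y)-g_{V_1}(y').\tag{5}
$$

*Proof.* Monotonicity is data processing. Let $Z'$ be independent Gaussian noise of variance $2^{y'}-2^y$. Expanding in differential entropies gives

$$
(y'-y)-\big(g_V(y)-g_V(y')\big)=\tfrac1nI(Z';\,V+2^{y/2}Z+Z'\mid H).
$$

The right side is nonnegative, which proves the Lipschitz bound. It cannot increase when an independent vector is added to $V$, which proves (5).

For the remaining claim, put $Y=V_1+V_2+2^{y/2}Z$. Then $n g_{V_1+V_2}(y)=I(V_1;Y|H)+I(V_2;Y|V_1,H)$. The two terms are at most $ng_{V_1}(y)$ and $ng_{V_2}(y)$. □

*Proof of Theorem 1.* Fix a code of length $n$. Let $U_j$ be the desired signal and $V_j$ the total interference at receiver $j$, both without noise. Put $f_k^*(x)=g_{X_k}(-x)$. The power constraint gives $f_k^*(0)\le1$.

Known phase rotations do not change mutual information. So the signal of transmitter $k$ at receiver $j$ has $g$-function $f_k^*(a_{jk}-y)$.

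By Lemma 1, for every $\ell\ge0$,

$$
\begin{aligned}
\tfrac1nI(X_j;Y_j|H)&=g_{U_j+V_j}(0)-g_{V_j}(0)\\
&\le \ell+g_{U_j+V_j}(\ell)-g_{V_j}(0)\\
&\le \ell-\big(g_{V_j}(0)-g_{V_j}(\ell)\big)+f_j^*(a_{jj}-\ell).
\end{aligned}\tag{6}
$$

Set $G_j(\ell)=g_{V_j}(0)-g_{V_j}(\ell)$ for $\ell\ge0$, and $f_k=(f_k^*-f_k^*(0))^+$. These functions are admissible. The increments of $f_k$ are at most those of $f_k^*$, so (5) gives (3) with $\sigma=0$.

Since $f_j^*\le f_j+1$, Fano's inequality and (6) give (4) for $R-1-o(1)$. Let $n\to\infty$ and use that $\mathcal P$ is closed. □

### 4.2 Achievable scheme

To leave room for carries, we widen the interference profile. For $\lambda\ge0$ define

$$
\iota_j^\lambda(y)=\sup_{|s|\le\lambda}\iota_j(y+s),\qquad
B_j^\lambda=\inf_{\ell\ge0}\Big\{\int_0^\ell(1-\iota_j^\lambda)+f_j(a_{jj}-\ell)\Big\}.\tag{7}
$$

The infimum may be restricted to $\ell\le a$, since the expression is nondecreasing beyond $a$. Note that $B^0\in\mathcal P$.

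***Proposition* 1.** *For any piecewise continuous profiles with bounded support, $(B^\Lambda-3\Lambda)^+\in\mathcal C$.*

We need two geometric facts.

***Lemma* 2.** *In $\mathbb R^N$:*

1. *A ball of radius $\frac32 b\sqrt N$ meets at most $2^{4N}$ cubes of a grid of side $b$.*
2. *A uniform point on a sphere of radius $r$ lies in a given ball of radius $r'$ with probability at most $(r'/r)^{N-1}$.*

*Proof.* The cubes in the first claim lie in a ball of radius $\frac52b\sqrt N$. Its volume is at most $(\frac52\sqrt{2\pi e}\,b)^N\le(16b)^N$.

In the second claim, the relevant part of the sphere lies on the boundary of the intersection of the two solid balls. That convex body is contained in the ball of radius $r'$, so its surface area is at most the surface area of that ball. □

*Proof of Proposition 1.*

**Step 1: turning phases into shifts.** Fix a matrix $h$ with $|h_{jk}|^2=2^{a_{jk}}$, an integer $L\ge2$, and $\omega=e^{2\pi i/L}$. Suppose for now that for each $\tau\in\mathbb Z_L^{K\times K}$ we have $N/2$ time slots with gains $h_{jk}\omega^{\tau_{jk}}$. Step 5 supplies such slots approximately.

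Apply the unitary discrete Fourier transform in $\tau$ at every node. The resulting *bins* are indexed by $m\in\mathbb Z_L^{K\times K}$, and each holds a vector in $\mathbb C^{N/2}\cong\mathbb R^N$. The channel becomes

$$
Y_j[m]=\sum_k h_{jk}X_k[m-e_{jk}]+Z_j[m],\tag{8}
$$

where $e_{jk}$ is the matrix with a single one in position $(j,k)$. Transmitters use only the bins whose entries all lie in $\{0,\dots,L-2\}$, so no used index wraps around.

Define

$$
\pi_m=\prod_{j\ne k,\ h_{jk}\ne0}h_{jk}^{\,m_{jk}},\qquad c_m=2^{-\lfloor\log|\pi_m|\rfloor}\pi_m .
$$

Then $1\le|c_m|<2$, and $c_m$ does not depend on the diagonal of $m$. For each nonzero cross link,

$$
h_{jk}c_m=2^\beta c_{m+e_{jk}}\quad\text{for an integer }\beta\text{ with }|\beta-a_{jk}/2|<1.\tag{9}
$$

Draw one Haar-distributed orthogonal matrix $O$ on $\mathbb R^N$. Let $O_m=O$ if the trace of $m$ is odd, and let $O_m$ be the identity otherwise. Cross links preserve the trace, and direct links change its parity. In bin $m$, transmitter $k$ sends $c_mO_m\mathbf x_{k,m}$.

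**Step 2: codebooks.** Let $\bar\varphi_k(d)=\frac12\int_{2d-2}^{2d}\varphi_k$ for $d\ge1$. A random codeword of user $k$ has coordinates

$$
\mathbf x(i)=\sum_{d:\ i\le N\bar\varphi_k(d)}b_{i,d}\,2^{-d-2},\qquad i=1,\dots,N,
$$

with independent uniform bits $b_{i,d}$. Each used bin carries its own message, with $2^{NR_k/2}$ independently drawn codewords. A user with no positive rate has a single codeword. Since $0\le\mathbf x(i)<\frac14$, the average power is at most $\frac12$.

**Step 3: the interference aligns.** To decode $\mathbf x=\mathbf x_{j,m}$, receiver $j$ takes bin $m'=m+e_{jj}$, divides by $c_{m'}$, and applies $O_{m'}^{-1}$. By (8) and (9) it obtains

$$
2^{a_{jj}/2}O'\mathbf x+\sum_{k\ne j}2^{\beta_k}\mathbf x_k+\mathbf z .
$$

Here $\mathbf x_k$ is the codeword that user $k$ sent in bin $m'-e_{jk}$, or zero if that bin is unused. The matrix $O'$ is $O$ or $O^{-1}$ composed with a fixed rotation. It is therefore Haar distributed and independent of the codewords.

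Let $\mathbf v$ be the sum of the coordinatewise integer parts of the vectors $2^{\beta_k}\mathbf x_k$. Digit $d$ of user $k$ lands in binary position $\beta_k-d-2$. Put $\kappa=\lceil\log K\rceil$. Call position $p\ge0$ *occupied* in coordinate $i$ if some digit used in that coordinate by an interferer lands in $[p-\kappa,p]$.

If $p$ is unoccupied, then binary digit $p$ of $\mathbf v(i)$ is zero. Indeed, the lower parts of the summands total less than $(K-1)2^{p-\kappa}\le2^p$, and their higher parts are multiples of $2^{p+1}$. So $\mathbf v$ belongs to the set $\mathcal V$ of nonnegative integer vectors whose nonzero digits all lie in occupied positions.

Every digit is used on an initial segment of the coordinates. The fraction of coordinates in which $p$ is occupied is therefore at most the *maximum* of the relevant values $\bar\varphi_k(d)$. By (9), each of these is at most the supremum of $\varphi_k(a_{jk}-y')$ over $y'\in(2p-2\kappa+2,\,2p+8)$. Since $\Lambda\ge\max\{2\kappa,8\}$, the fraction is at most $\iota_j^\Lambda(y)$ for every $y\in[2p,2p+2]$.

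Consequently, for an integer $s\ge0$, each cube of the standard grid of side $2^s$ contains at most

$$
2^{\frac N2\int_0^{2s}\iota_j^\Lambda}\tag{10}
$$

points of $\mathcal V$.

**Step 4: decoding.** The discarded fractional parts have total norm at most $(K-1)\sqrt N$. With probability tending to one, $\|\mathbf z\|\le\sqrt N$. We also allow an arbitrary further disturbance of norm $\sqrt N/2$. The total perturbation then has norm at most $\rho\sqrt N$, where $\rho=K+1$.

The receiver looks for the unique message whose codeword $\mathbf x'$ puts the observation within $\rho\sqrt N$ of $2^{a_{jj}/2}O'\mathbf x'+\mathcal V$. Put $\mathbf u=2^{a_{jj}/2}(\mathbf x-\mathbf x')$. A wrong message can pass this test only if

$$
\|O'\mathbf u+\mathbf v-\mathbf v'\|\le2\rho\sqrt N\quad\text{for some }\mathbf v'\in\mathcal V.\tag{11}
$$

Let $s_0=\lceil\log2\rho\rceil$, and let $s\ge s_0$ be the least integer with $\|\mathbf u\|\le2^s\sqrt N$. The number of possible values of $s$ is bounded independently of $N$.

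We first bound the probability of a given $s$. Put $\xi=\lfloor a_{jj}/2-s\rfloor$. By Lemma 2, $\mathbf x'$ must lie in one of at most $2^{4N}$ grid cubes of side $2^{-\xi}$. Such a cube fixes every digit with $d\le\xi-2$. The number of these digits is at least

$$
\tfrac N2f_j(2\xi-4)-O(1)\ \ge\ \tfrac N2f_j(a_{jj}-2s)-3N-O(1).
$$

So the value $s$ has probability at most

$$
2^{-\frac N2f_j(a_{jj}-2s)+7N+O(1)}.\tag{12}
$$

Next suppose $s>s_0$, and condition on $\mathbf u$ and $\mathbf v$. Any $\mathbf v'$ satisfying (11) is within $\frac32 2^s\sqrt N$ of $\mathbf v$. By Lemma 2, the number of candidates is at most $2^{4N}$ times (10). Since $\|\mathbf u\|>2^{s-1}\sqrt N$, each candidate satisfies (11) with probability at most $(4\rho2^{-s})^{N-1}$.

Multiplying by (12) and using (7) with $\ell=2s$ gives the bound

$$
2^{-N(B_j^\Lambda/2-13-\log\rho)+O(1)}.\tag{13}
$$

For $s=s_0$, (12) alone gives (13), because $B_j^\Lambda\le2s_0+f_j(a_{jj}-2s_0)$ and $s_0\le2+\log\rho$.

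We have $26+2\log(K+1)\le3\Lambda$. A union bound over messages and over the finitely many bins shows that the error probability vanishes if $R_j<B_j^\Lambda-3\Lambda$. We then fix a good choice of $O$ and of the codebooks.

**Step 5: finding the slots.** Suppose every actual gain is within $\zeta=1/(KL^{K^2/2})$ of its nominal value. Each transmitted block has norm at most $\frac12\sqrt{L^{K^2}N}$. The resulting disturbance therefore has total norm at most $\sqrt N/2$, and so at most that in each bin. Step 4 allows for this.

Divide the phase circle into $LQ$ equal arcs, with $Q$ large enough to give precision $\zeta$. The resulting equiprobable cells of channel matrices form orbits under entrywise multiplication by powers of $\omega$. Use one code for each orbit. In each slot, the transmitters send the next symbols assigned to the current cell.

By the law of large numbers, $(1+o(1))(LQ)^{K^2}N/2$ slots suffice, with probability tending to one. The rate per channel use tends to $(1-1/L)^{K^2}R_j$. Let $L\to\infty$. □

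### 4.3 The gap between the bounds

It remains to find profiles for which widening costs little. One way is to smooth them.

***Lemma* 3.** *Let $R\in\mathcal P_\sigma$ and $w>0$. There are continuous profiles with bounded support such that, for all $j$ and all $\lambda\ge0$,*

$$
B_j^\lambda\ge R_j-\frac w2-\frac{a(\sigma+\lambda)}w .
$$

*Proof.* Take $f_k,G_j$ satisfying (3) and (4). Replacing $f_k(x)$ by $f_k(\min\{x,a\})$ preserves both conditions. Use the profiles

$$
\varphi_k(x)=\frac{f_k(x)-f_k(x-w)}w ,
$$

which are $1/w$-Lipschitz. By (3), for $y\ge0$,

$$
\iota_j^\lambda(y)\le\frac{G_j(y+w)-G_j(y)+\sigma+\lambda}{w}.
$$

For $\ell\le a$, the expression in (7) is therefore at least

$$
\frac1w\int_0^w\big[\ell-G_j(\ell+s)+f_j(a_{jj}-\ell-s)\big]ds-\frac{a(\sigma+\lambda)}w .
$$

By (4) at $\ell+s$, the integrand is at least $R_j-s$. □

***Theorem* 2.** *For every $K$ and all link strengths, $\mathcal P$ is achievable to within $\sqrt{2a\Lambda}+3\Lambda$ bits.*

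*Proof.* Apply Lemma 3 with $\sigma=0$, $\lambda=\Lambda$ and $w=\sqrt{2a\Lambda}$. Then apply Proposition 1. □

The gap does not depend on the INRs. It becomes a constant when the levels of all transmitters can be cut into a bounded number of cells that match at every receiver.

***Definition* 2.** *Let $g\in(0,\infty]$ and $\varepsilon\ge0$, and read $g\mathbb Z$ as $\{0\}$ when $g=\infty$. Suppose there are real numbers $\mu_j,\nu_k$ such that every cross strength $a_{jk}>0$ is within $\varepsilon$ of $\mu_j+\nu_k+g\mathbb Z$. Let $r\le2K$ be the number of distinct values among $\mu_1,\dots,\mu_K,-\nu_1,\dots,-\nu_K$. We then call the channel $(q,\varepsilon)$-regular, where $q=r(1+a/g)$.*

This places no arithmetic condition on the direct links.

***Lemma* 4.** *Let the channel be $(q,\varepsilon)$-regular and let $R\in\mathcal P_\sigma$. There are profiles, each the indicator of finitely many bounded intervals, such that for all $j$ and all $\lambda\ge0$,*

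$$
B_j^\lambda\ge R_j-q(\sigma+\varepsilon)-2(q+1)(\lambda+\varepsilon).
$$

*Proof.* Take $f_k,G_j$ satisfying (3) and (4), with $f_k$ constant beyond $a$ as before. Let

$$
\mathcal Z=\{\mu_1,\dots,\mu_K,-\nu_1,\dots,-\nu_K\}+g\mathbb Z .
$$

Cut the depth axis of transmitter $k$ at the points $\nu_k+\mathcal Z$, which include zero. In a cell $[x_0,x_1)$, let $\varphi_k$ be one on the initial segment of length $f_k(x_1)-f_k(x_0)$, and zero elsewhere. The integral of this profile dominates $f_k$, because $f_k$ is 1-Lipschitz.

Fix $j$. For each cross link with $a_{jk}>0$, choose $a^*_{jk}\in\mu_j+\nu_k+g\mathbb Z$ within $\varepsilon$ of $a_{jk}$. Let $\iota^*(y)$ be the maximum of $\varphi_k(a^*_{jk}-y)$ over these links.

The map $x\mapsto a^*_{jk}-x$ sends the cut points of transmitter $k$ to $\mu_j-\mathcal Z$. This set does not depend on $k$, and it contains zero. So the cells match at receiver $j$, and at most $q$ of them meet $(0,a]$.

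In a receiver cell $(y_0,y_1]$ with $y_0\ge0$, the function $\iota^*$ is the indicator of a top segment. Its length $m$ is the largest of the interferers' segment lengths, and it is zero if $y_1=\infty$. Shifting an interval by at most $\varepsilon$ changes the increment of $f_k$ by at most $\varepsilon$. Thus (3) gives $m\le G_j(y_1)-G_j(y_0)+\sigma+\varepsilon$ for a bounded cell. For $\ell$ in that cell,

$$
\int_{y_0}^\ell\iota^*=\big(m-(y_1-\ell)\big)^+\le G_j(\ell)-G_j(y_0)+\sigma+\varepsilon .
$$

Summing over cells gives $\int_0^\ell\iota^*\le G_j(\ell)+q(\sigma+\varepsilon)$ for $\ell\le a$.

Finally, suppose $y\in[0,a]$ has $\iota_j^\lambda(y)=1$ and $\iota^*(y)=0$. Then $y$ is within $\lambda+\varepsilon$ of one of the at most $q$ segments, or of $0$, or of $a$. This includes the links with $a_{jk}\le0$, which affect only $y\le\lambda$. Such points have measure at most $2(q+1)(\lambda+\varepsilon)$. The claim now follows from (4) and (7). □

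***Theorem* 3.** *For a $(q,\varepsilon)$-regular channel, $\mathcal P$ is achievable to within $(2q+5)\Lambda+(3q+2)\varepsilon$ bits.*

*Proof.* Apply Lemma 4 with $\sigma=0$ and $\lambda=\Lambda$. Then apply Proposition 1. □

For example, if all INRs are equal and the SNRs are arbitrary, then $q\le2$ and the gap is at most $9\Lambda$. If the INRs factor as a receiver gain times a transmitter gain, the gap is at most $(4K+5)\Lambda$.

***Remark* 1.** For integer strengths, $f_k$ and $G_j$ can be replaced by their linear interpolants at the integers. Then $\mathcal P$ is given by a linear program with $O(Ka)$ variables and $O(K^2a)$ constraints. Rounding general strengths down to integers changes (3) and (4) by at most one. By Lemmas 3 and 4 with $\lambda=0$, this finite program approximates $\mathcal C$ with gaps of the same order as above.

## 5 The Three-User Channel

### 5.1 Constant gap

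Let $\delta=a_{12}+a_{23}+a_{31}-a_{21}-a_{32}-a_{13}$ if all six cross strengths are positive. Otherwise let $\delta=0$.

***Corollary* 1.** *For $K=3$ and all link strengths, $\mathcal P$ is achievable to within $190\,(1+\min\{|\delta|,a/|\delta|\})$ bits. The minimum is read as zero when $\delta=0$.*

*Proof.* The six cross links form a single cycle in the bipartite graph of transmitters and receivers. Any five of the equations $a_{jk}=\mu_j+\nu_k$ can therefore be solved, and the sixth then fails by $\pm\delta$. If some cross strength is nonpositive, at most five equations are needed.

For $\delta\ne0$, Definition 2 holds with $g=|\delta|$ and $\varepsilon=0$. In all cases it holds with $g=\infty$ and $\varepsilon=|\delta|/6$, by spreading the discrepancy evenly around the cycle. Apply Theorem 3 with $r\le6$ and $\Lambda<11.17$. □

### 5.2 A matching lower bound on the gap

The gap in Corollary 1 is large only when $1\ll|\delta|\ll a$. In that range the constraints can force a profile to switch on and off about $a/|\delta|$ times. We show that each switch then has a real cost.

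***Theorem* 4.** *Let $T\ge1$ be an integer, let $M\ge4$ be even, and put $D=2TM$. Consider the three-user channel with*

$$
a_{jj}=D+T,\qquad a_{j,j+1}=D,\qquad a_{j,j-1}=D-2T,
$$

*with indices modulo 3. Let $R^*=D/2+T$. Then $(R^*,R^*,R^*)\in\mathcal P$, but every $R\in\mathcal C$ satisfies*

$$
\frac{R_1+R_2+R_3}3\le R^*-\frac{\min\{T,M\}}{24}+2 .
$$

Here $\delta=6T$ and $a=T(2M+1)$, so the loss has the order given in Corollary 1. Taking $T=M$ shows that the term $\sqrt a$ in Theorem 2 cannot be improved.

*Proof.* **Membership in $\mathcal P$.** Give every user the indicator of $\bigcup_{i=0}^M[2Ti,2Ti+T)$ as its profile. Then $\iota_j(y)=\varphi(D-y)$ for $y>0$, and $f(D)=D/2$. Also $f(x)+f(x+T)=x+T$ for $0\le x\le D$. The right side of (1) therefore equals $R^*$ for every $\ell\ge0$ up to $D+T$, and it increases afterwards.

**Inequalities for a code.** Fix any code, and use the notation of the proof of Theorem 1. Define

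$$
F=\tfrac13\sum_kf_k^*,\qquad \phi=F',\qquad \psi(x)=-\tfrac13\sum_jg_{V_j}'(D-x),\qquad \chi(x)=\frac{\phi(x)+\phi(x-2T)}2 .
$$

Both $\phi$ and $\psi$ take values in $[0,1]$. By (5),

$$
\psi(x)\ge\phi(x),\qquad\psi(x)\ge\phi(x-2T),\qquad\text{and hence }\psi\ge\chi .\tag{14}
$$

We need one further inequality. Let $J$ denote the trace of the Fisher information given $H$, normalized so that $J(Z)=1$. De Bruijn's identity gives $-g_V'(y)=1-2^yJ(V+2^{y/2}Z)$. For conditionally independent vectors $W_1,W_2$ with smooth densities, the Stam–Blachman inequality gives $J(W_1+W_2)\le\frac14(J(W_1)+J(W_2))$. See [19] for both facts.

Apply this to the two interferers at a receiver, giving each an independent noise of variance $2^{y-1}$. Averaging over receivers yields

$$
\psi(x)\ge\chi(x+1).\tag{15}
$$

**A nearly optimal profile must oscillate.** Write the average of $\frac1nI(X_j;Y_j|H)$ as $R^*-\gamma$. Put

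$$
\Gamma=\int_0^D(\psi-\phi),\qquad p_i=\int_{2Ti}^{2Ti+T}\phi,\qquad o_i=\int_{2Ti+T}^{2T(i+1)}\phi\qquad(0\le i<M).
$$

Averaging (6) at $\ell=0$ gives $F(D)\ge D/2-\gamma$. Averaging it at $\ell=D$ and using $F(0)\le1$ gives

$$
\Gamma+(T-p_0)+\big(F(D)-D/2\big)\le\gamma+2 .
$$

With $b=2\gamma+2$, these imply

$$
\Gamma+(T-p_0)\le b,\qquad F(D)\le MT+\tfrac b2+1 .\tag{16}
$$

In particular $b\ge0$.

By (14), $\phi(x)\ge\phi(x-2T)-(\psi-\phi)(x)$. Summing over successive periods gives $p_{i'}\ge p_i-\Gamma$ and $o_{i'}\ge o_i-\Gamma$ for $i<i'$. Thus $p_i\ge T-b$ for all $i$, and (16) gives $\sum_io_i\le Mb+b/2+1$.

Some index $m\in[M/2,M-1]$ therefore has $o_m\le3b+1$. It follows that $o_i\le4b+1$ for all $i\le m$. Moreover,

$$
\int_{2T}^{2T(m+1)}(\psi-\chi)\le\Gamma+\frac{p_m+o_m-p_0-o_0}2\le3b+\tfrac12 .\tag{17}
$$

**Each oscillation has a cost.** For $1\le i\le m-1$,

$$
\int_{2Ti+T}^{2T(i+1)}\big(\chi(x+T)-\chi(x)\big)dx=\frac{p_{i+1}+p_i-o_i-o_{i-1}}2\ge T-5b-1 .
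$$

Split the difference on the left into $T$ unit steps. By (15), each step $\chi(x+1)-\chi(x)$ is at most $(\psi-\chi)(x)$, which is nonnegative. The left side is therefore at most $T\int_{2Ti+T}^{2Ti+3T}(\psi-\chi)$.

These intervals have disjoint interiors and lie in the range of (17). Hence

$$
(m-1)(T-5b-1)\le T\big(3b+\tfrac12\big).
$$

Either $5b+1>T/2$, or this inequality gives $3b+\frac12\ge\frac M4-\frac12$. In both cases $b\ge\min\{T,M\}/12-\frac13$, so $\gamma\ge\min\{T,M\}/24-2$. Fano's inequality completes the proof. □

## 6 Generalized Degrees of Freedom Region

Following [1], let $a_{jk}=\alpha_{jk}\log P$ with fixed exponents $\alpha_{jk}\ge0$, and let $P\to\infty$. Rescaling the depth variable in (1) shows that $\mathcal P=(\log P)\,\mathcal D(\alpha)$, where $\mathcal D(\alpha)$ is the region (1) for the strengths $\alpha_{jk}$.

***Corollary* 2.** *For every $K$ and $\alpha$, the capacity region is within $O(\sqrt{\log P})$ bits per user of the nonnegative part of $(\log P)\,\mathcal D(\alpha)$. The gap is $O(1)$ in each of these cases:*

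1. *$K\le3$, with arbitrary real exponents;*
2. *$K$ is arbitrary and the cross exponents are rational.*

*The implied constants depend only on $K$ and $\alpha$.*

*Proof.* The first claim follows from Theorems 1 and 2. For $K=2$, Definition 2 holds with $g=\infty$ and $\varepsilon=0$. For $K=3$, either $\delta=0$ or $a/|\delta|$ stays bounded, so Corollary 1 applies. For rational cross exponents with common denominator $N$, apply Theorem 3 with $g=(\log P)/N$. □

## 7 Fading Magnitudes

Now multiply each gain in (2) by a random magnitude $\rho_{jk}(t)>0$. The matrices $\rho(t)$ are i.i.d., independent of the phases, and known to all nodes. Let

$$
\eta_j(\rho)=\max_k|\log\rho_{jk}^2|,\qquad \eta=\max_j\mathbb E\,\eta_j(\rho)<\infty .
$$

For Rayleigh fading, a union bound gives $\eta\le\log K+3$.

***Theorem* 5.** *Let $\Delta$ be the gap of Theorem 2 or Theorem 3, with $\Lambda$ replaced by $\Lambda+2\eta$. Then $\mathcal P$ is achievable to within $\Delta$ bits, and $R-\Delta\in\mathcal P$ for every $R\in\mathcal C$.*

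*Proof.* For the converse, compare the magnitudes $\rho_{jk}(t)$ and $1$ with their maximum. The identity in Lemma 1 also holds with slot-dependent noise variances. It shows that the $g$-function of the signal on link $(j,k)$ is within $\eta$ of $f_k^*(a_{jk}-y)$.

The proof of Theorem 1 then gives $R-1-\eta\in\mathcal P_{2\eta}$. Apply Lemma 3 with $w=\sqrt{2a(\Lambda+2\eta)}$, or Lemma 4, in both cases with $\lambda=0$. Since $B^0\in\mathcal P$, this gives $R-\Delta\in\mathcal P$.

For achievability, fix the profiles supplied by Lemma 3, with the same $w$, or by Lemma 4. Given $\rho$, the strengths at receiver $j$ move by at most $\eta_j(\rho)$. Steps 1–4 of Proposition 1 therefore support the rate

$$
\big(B_j^{\Lambda+\eta_j(\rho)}-\eta_j(\rho)-3\Lambda\big)^+ .
$$

In Step 5, partition a compact set of magnitudes of probability close to one, as well as the phases. The cells in each orbit remain equiprobable, so these rates can be averaged over $\rho$. The bounds in Lemmas 3 and 4 are affine in $\lambda$. Taking expectations therefore gives a loss of at most $\Delta$. □

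## 8 Connection to a Deterministic Interference Channel

The region $\mathcal P$ can be read in the language of the linear deterministic model [20]. Each transmitter places information on levels, aligned interference adds without carries, and the direct links mix the signals generically. Identity (9) and the rotation $O$ produce such a channel from (2), except for the carries.

With one interferer per receiver, interfering signals are never added to each other. With two, the top of each shared band of levels spreads upward. Inequality (15) shows that no code avoids this. The square-root law is the balance between two costs: keeping all the bands that $\mathcal P$ asks for, and smoothing them away.

Several questions remain. For $K\ge4$ we do not know the order of the gap for generic real exponents. In the range $1\ll|\delta|\ll a$, a constant-gap formula for three users would have to account precisely for the cost of each band. Finally, the scheme needs accurate phase knowledge at the transmitters. With only finite-precision knowledge, the degrees of freedom can be strictly smaller [21].
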